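\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Enc}{Enc}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Two-query decoding and code length over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{two-query locally decodable code} turns $N$ bits into $m$ symbols of
$\ell$ bits each, in such a way that any message bit can be recovered from two
symbols of a corrupted codeword. Katz and Trevisan (2000) proved that
$m=\Omega((N/\ell)^2)$. For long symbols, it has remained open whether the
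exponent $2$ can be raised.

We prove that it cannot: there are codes which meet the bound up to a constant
factor. They are built from linear recurring sequences over $\FF_2$. The same
construction determines the amortized simultaneous-messages complexity of the
generalized addressing function. For a single instance over $\ZZ_2^k$, with
$n=2^k$, it lowers the upper bound from $n^{0.728\dots}$ to $n^{0.693}$.
\end{abstract}
\maketitle

\section{Introduction}

A map $\Enc\colon\{0,1\}^N\to(\{0,1\}^\ell)^m$ is a \emph{two-query locally
decodable code}, with parameters $\delta,\eta>0$, if it has a randomized decoder
with the following property. Given an index $i$ and a word which differs from
$\Enc(a)$ in at most $\delta m$ symbols, the decoder chooses two positions, reads
the symbols there, and outputs $a_i$ with probability at least $\frac12+\eta$. We
regard $\delta$ and $\eta$ as constants.

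In Coding Theory and Cryptography, one wants to know how small the length $m$ can
be. Merely storing the message takes $N/\ell$ symbols. Katz and
Trevisan~\cite{KT} showed that two-query decoding costs at least the square of
this number:
\begin{equation}\label{eq:KT}
  m\;\ge\; c_{\delta,\eta}\,(N/\ell)^2 .
\end{equation}

For short symbols, \eqref{eq:KT} is far from the truth. Goldreich, Karloff,
Schulman and Trevisan~\cite{GKST} for linear codes, and Kerenidis and
de~Wolf~\cite{KdW} in general, proved that $\log m$ is at least $N/2^{O(\ell)}$
(see also~\cite{WdW}). These bounds say nothing once $\ell$ exceeds $\log N$. In
that range, to our knowledge, \eqref{eq:KT} is still the best lower bound, and it
has been open whether its exponent can be raised.

The known constructions leave room for that. The codes of Dvir and
Gopi~\cite{DG} have $\ell=N^{o(1)}$, but superpolynomial length. Among codes of
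length polynomial in $N/\ell$, the best we know of come from a protocol of
Ambainis and Lokam~\cite{AL}, which refines one of Babai, G\'al, Kimmel and
Lokam~\cite{BGKL}. They have $m=2N$ and $\ell\approx N^{0.728}$, so that
$m\approx(N/\ell)^{3.68}$.

We answer the question by showing that, as a bound in terms of $N/\ell$,
inequality~\eqref{eq:KT} is optimal up to the value of its constant. It is
attained whenever $N/\ell\le 2^{c\sqrt{\log N}}$, for an absolute constant $c>0$.
The exponent $2+\eps$ is attained in the polynomial range $N/\ell\le N^{c\eps}$.
We also improve the protocol of Ambainis and Lokam itself.

\head{Plan of the paper.}
Section~\ref{sec:remarks} relates the problem to private information retrieval
and to multiparty communication. Section~\ref{sec:construction} contains the
precise statements, the construction, and all proofs.
Section~\ref{sec:conclusion} lists what we leave unanswered.

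\section{Some Remarks on the Role of Long Symbols}\label{sec:remarks}

Large alphabets arise naturally in several areas, because a symbol stands for a
whole message sent by one party.

\head{In Cryptography,}
a two-server private information retrieval scheme~\cite{CGKS} lets a user read
one bit of an $N$-bit database while neither server learns which one. A scheme
with $k$-bit queries and $\ell$-bit answers yields a two-query code of length
$O(2^k)$~\cite{KT,GKST}. Thus \eqref{eq:KT} says that
$\ell=\Omega(N\,2^{-k/2})$. Our codes are retrieval schemes with uniformly
distributed queries. They show that this trade-off between upload and download is
the correct one for $k$ up to a constant times $\sqrt{\log N}$.

\head{In Communication Complexity,}
the \emph{generalized addressing function} of an abelian group $G$ of order $n$
takes a table $a\colon G\to\{0,1\}$ and elements $x_1,\dots,x_q\in G$, and
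returns $a(x_1+\dots+x_q)$. Player $i$ sees everything except $x_i$ and sends one
message to a referee, who sees everything except $a$. The problem was studied
in~\cite{BGKL,PRS} as a route to circuit lower bounds. For two players and cyclic
$G$ it is also called Sum-Index, and it is used to show hardness of distance
labeling (e.g.,~\cite{KKR}). The known lower bound is $\Omega(n^{1/q}/q)$. For
$q=2$ and $G=\ZZ_2^k$, the best upper bound we know of is the
$n^{0.728\dots}$ of~\cite{AL}. In the \emph{amortized} problem, the entries of
the table are long records, and the cost is measured per bit of a record. We show
that there the lower bound is tight for every fixed $q$. Hence a method which
applies equally to long records cannot improve it.

\head{In Coding Theory,}
a code is \emph{locally correctable} if the symbols of the codeword can be
recovered locally, too. Bhattacharyya, Gopi and Tal~\cite{BGT} proved that
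zero-error two-query locally correctable codes have length exponential in
$N/\ell$, over every alphabet. By our result, the corresponding answer for
decodable codes is quadratic.

\section{Two-Query Codes from Linear Recurring Sequences}\label{sec:construction}

Call a code a \emph{matching code} if it is $\FF_2$-linear and if, for every $i$,
its $m$ positions can be partitioned into pairs each of which determines $a_i$.
Reading a random pair shows that such a code is locally decodable with
$\eta=\frac12-2\delta$, for every $\delta<\frac14$. Here is our main result.

\begin{theorem}\label{thm:code}
There is an absolute constant $C$ with the following property. For all $K\ge2$
and $0<\eps\le1$, and every integer $\ell\ge K^{C/\eps}$, there is a matching
code with $\ell$-bit symbols for which
\[
  N\ge K\ell\qquad\text{and}\qquad m\le C\,K^{2+\eps}.
\]
In particular, $m\le 2CK^2$ is possible for every $\ell\ge K^{C\log_2K}$.
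\end{theorem}

The codes come from protocols for the addressing function. Let $p$ be a prime,
$q\ge2$, and $G$ an abelian group of order $n$. A \emph{$(b,\ell)$-scheme for $q$
players} over $\FF_p$ assigns $q$ messages in $\FF_p^\ell$ to each table
$a\colon G\to\FF_p^b$ and each $(x_1,\dots,x_q)\in G^q$, such that
\begin{itemize}
\item the $i$th message is linear in $a$ and does not depend on $x_i$, and
\item $a(x_1+\dots+x_q)$ is a linear function of the messages, with coefficients
  which depend only on $x_1,\dots,x_q$.
\end{itemize}

\begin{theorem}\label{thm:amortized}
Let $G$ be an abelian $p$-group of order $n$, let $q\ge2$, and let $\eps>0$. For
some $b\ge1$, there is a $(b,\ell)$-scheme for $q$ players over $\FF_p$ with
\[
  \ell\le(1+\eps)\,b\,n^{1/q}.
\]
\end{theorem}

The counting argument of~\cite{BGKL} shows that this is optimal up to a factor
$pq$. Indeed, distribute the base-$p$ digits of the coordinates of $G$ evenly
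among the players. This gives sets with $X_1+\dots+X_q=G$, $\prod_i|X_i|=n$ and
$|X_i|\ge n^{1/q}/p$. On $X_1\times\dots\times X_q$, player $i$ has $n/|X_i|$
messages, and all the messages together determine $a$. Hence
$\ell\ge b\,n^{1/q}/(pq)$.

With records of a single bit, we get part of the way.

\begin{theorem}\label{thm:single}
Let $G=\ZZ_2^k$ and $n=2^k$. For large $k$, there is a $(1,\ell)$-scheme for two
players over $\FF_2$ with $\ell\le n^{0.693}$.
\end{theorem}

The earlier protocols~\cite{BGKL,AL} write the table as a polynomial on $G$,
expand it at $x_1+x_2$, and give each term to the player who knows the larger
half of it. Ambainis and Lokam first cut the table into Hamming balls, and treat
each ball separately. The loss comes from the fact that halving the degree does
not take the square root of the number of monomials.

We keep the splitting of terms, but we encode the table differently. Our encoding
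resembles the way Friesen and Theis~\cite{FT} attained another quadratic bound,
the one for fooling sets. They take a linear recurring sequence over $\FF_p$. The
recurrence keeps the span of its shifts small, its blocks of zeros produce the
required pattern, and the periodicity of binomial coefficients modulo $p$ lets it
live on a finite group. Similar properties hold for our sequences, indexed by
\emph{many copies} of $G$, which have slowly increasing weights. The number of
monomials then grows almost exactly exponentially in the relevant range of
degrees, and the loss disappears.

Some debts should be named. Derivatives serve as symbols in~\cite{WY}
and~\cite{KSY}. Weighted derivatives at diagonal points, in many variables, are
familiar from Roth's theorem~\cite{Roth}. Shifting a slowly varying catalyst by
one place is the idea behind embezzling states~\cite{vDH}. Our count uses
Fristedt's model of random partitions~\cite{Fristedt}.

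\head{The construction.}
Write $G=\ZZ_{n_1}\times\dots\times\ZZ_{n_g}$, where the $n_c$ are powers of $p$.
Let $I$ be the set of integer vectors $u$ with $0\le u_c<n_c$ for all $c$. It is
a set of representatives for $G$. We compare vectors coordinatewise, and we put
\[
  |u|:=\sum_c u_c,\qquad h:=\sum_c(n_c-1),\qquad
  \binom zu:=\prod_c\binom{z_c}{u_c}.
\]
In $\FF_p[[X]]$ we have $(1+X)^{z_c+n_c}=(1+X)^{z_c}(1+X^{n_c})$. So, for
$u\in I$, the sequence $z\mapsto\binom zu \bmod p$ is periodic and defines a
function on $G$. It begins with a block of zeros: for $u,v\in I$,
\begin{equation}\label{eq:zeros}
  \binom vu=0\quad\text{unless } u\le v,\qquad\qquad \binom uu=1 .
\end{equation}
Let $T_c$ be the shift by one in coordinate $c$, acting on functions
$f\colon G\to\FF_p$. For a vector $u$ of nonnegative integers, let
$\nabla^u:=\prod_c(T_c-1)^{u_c}$. Since $(T_c-1)^{n_c}=T_c^{n_c}-1=0$, we have
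$\nabla^u=0$ for $u\notin I$. The binomial theorem gives Newton's formula
\begin{equation}\label{eq:newton}
  f(x+y)=\sum_{u\in I}\binom yu\,\nabla^uf(x).
\end{equation}

Now fix an integer $E\ge1$ and real weights $0\le w_0\le w_1\le\dots\le w_E$. All
of the above applies to the group $G^{E+1}$, with $I^{E+1}$ in place of $I$. For
a multi-index $\mu=(\mu_0,\dots,\mu_E)$ and a real number $t$, let
\[
  w(\mu):=\sum_{i=0}^E w_i\,|\mu_i|,\qquad\quad
  L(t):=\#\{\mu\in I^{E+1} : w(\mu)\le t\}.
\]
We say that $A\colon G^{E+1}\to\FF_p$ has \emph{order at most $D$} if it
satisfies the linear recurrence relations
\begin{equation}\label{eq:order}
  \nabla^\mu A=0\qquad\text{whenever } w(\mu)>D .
\end{equation}
For $z\in G$, write $\bar z:=(z,\dots,z)\in G^{E+1}$.

The recurrence relations allow the players to convey all values of $A$ near a
diagonal point with short messages.

\begin{lemma}\label{lem:split}
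Let $s,\Delta$ be real numbers, and let $A$ have order at most $s+q\Delta$. There
are $q$ messages, of $L(s+\Delta)$ field elements each, with the following
properties. The $i$th message is linear in $A$ and does not depend on $x_i$. For
every $\nu\in I^{E+1}$ with $w(\nu)\le s$, the value
$A(\bar x_1+\dots+\bar x_q+\nu)$ is a linear function of the messages, with
coefficients which do not depend on $A$.
\end{lemma}

\begin{proof}
For a multi-index $\mu$ and $1\le i\le q$, let
\[
  M_{i,\mu}:=\sum_{(\beta_k)_{k\ne i}}\;
  \Bigl(\prod_{k\ne i}\binom{\bar x_k}{\beta_k}\Bigr)\,
  \nabla^{\mu+\sum_{k\ne i}\beta_k}A(0),
\]
where the $\beta_k$ range over $I^{E+1}$, subject to $w(\beta_k)>\Delta$ for all
$k<i$. The $i$th message consists of the $M_{i,\mu}$ with $\mu\in I^{E+1}$ and
$w(\mu)\le s+\Delta$.

By \eqref{eq:newton} and~\eqref{eq:zeros}, the wanted value is a linear
combination of the numbers $\nabla^\gamma A(\bar x_1+\dots+\bar x_q)$ with
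$\gamma\le\nu$. For these $\gamma$ we have $w(\gamma)\le s$. Applying
\eqref{eq:newton} $q$ times gives
\[
  \nabla^\gamma A(\bar x_1+\dots+\bar x_q)
  =\sum_{\beta_1,\dots,\beta_q}\;
  \Bigl(\prod_{k}\binom{\bar x_k}{\beta_k}\Bigr)\,
  \nabla^{\gamma+\beta_1+\dots+\beta_q}A(0).
\]
Assign each term to the first $i<q$ with $w(\beta_i)\le\Delta$, and to $q$ if
there is no such $i$. The sum becomes
\[
  \sum_{i<q}\;\sum_{\beta:\,w(\beta)\le\Delta}\binom{\bar x_i}{\beta}M_{i,\gamma+\beta}
  \;+\;\sum_{\beta}\binom{\bar x_q}{\beta}M_{q,\gamma+\beta}.
\]
Terms with $\gamma+\beta\notin I^{E+1}$ vanish. In the first part,
$w(\gamma+\beta)\le s+\Delta$. In the second part, if
$w(\gamma+\beta)>s+\Delta$, then every difference occurring in
$M_{q,\gamma+\beta}$ has weight greater than $s+q\Delta$, and so
$M_{q,\gamma+\beta}=0$ by~\eqref{eq:order}. Thus only entries of the messages are
needed.
\end{proof}

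Next, we use the blocks of zeros to store a table near the diagonal. For
$j=(j_1,\dots,j_E)\in I^E$, define two elements of $I^{E+1}$ by
\[
  j^-:=(j_1,\dots,j_E,0),\qquad\quad j^+:=(0,j_1,\dots,j_E).
\]
The offset at which an entry is stored will be $j^-$, whereas the order needed to
store it is governed by $j^+$. Let $B_d:=\{u\in I: |u|\le d\}$.

\begin{lemma}\label{lem:store}
Let $J\subseteq I^E$ be nonempty, let $d\ge0$, and choose $c_j\in G$ for each
$j\in J$. Then the values
\[
  A(\bar z+j^-),\qquad j\in J,\quad z\in c_j+B_d,
\]
can be prescribed arbitrarily, for a function $A$ which depends linearly on them
and has order at most $w_0d+\max_{j\in J}w(j^+)$.
\end{lemma}

\begin{proof}
Represent the $c_j$ by elements of $I$, and put $j_{E+1}:=0$. For $j\in J$ and
$u\in B_d$, let
\[
  \Phi_{j,u}(z_0,\dots,z_E):=\binom{z_0-j_1-c_j}{u}\;
  \prod_{i=1}^E\binom{z_{i-1}-z_i+j_{i+1}}{j_i}.
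\]
This is an integer-valued polynomial. By periodicity, its reduction modulo $p$ is
a function on $G^{E+1}$. The $i$th factor of the product has total degree
$|j_i|$, in variables of weight at most $w_i$. Hence every monomial $z^\kappa$ of
$\Phi_{j,u}$ has $w(\kappa)\le w_0d+w(j^+)$. Over the rationals,
$\nabla^\mu z^\kappa=0$ unless $\mu\le\kappa$. Therefore $\Phi_{j,u}$ has order
at most $w_0d+w(j^+)$.

At the point $\bar z+(j')^-$, where $j'\in J$ and $z=c_{j'}+u'$ with $u'\in B_d$,
the value of $\Phi_{j,u}$ is
\begin{equation}\label{eq:entry}
  \binom{u'+c_{j'}-c_j+j'_1-j_1}{u}\;
  \prod_{i=1}^E\binom{j'_i-j'_{i+1}+j_{i+1}}{j_i}.
\end{equation}
Fix a linear order $\prec$ on $I$ which extends the coordinatewise order. Compare
elements of $I^E$ by $\prec$ at the last position where they differ. If
$j'\prec j$ and that position is $i$, then the $i$th factor of the product
in~\eqref{eq:entry} is $\binom{j'_i}{j_i}$, which is zero by~\eqref{eq:zeros}. If
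$j'=j$, then \eqref{eq:entry} equals $\binom{u'}{u}$, which is $0$ for
$u'\prec u$ and $1$ for $u'=u$. So the square matrix with
entries~\eqref{eq:entry} is triangular with ones on its diagonal, and we can
solve for $A$ in the span of the $\Phi_{j,u}$.
\end{proof}

It remains to make $J$ large compared with $L(s+\Delta)$. Linearly increasing
weights achieve this.

\begin{lemma}\label{lem:key}
Let $w_i:=i$. Let $\tau>0$, $\lambda>1$, and let $r\ge1$ be an integer with
$\lambda^r>2$. There are $E$, $s$, $\Delta$ and a nonempty set $J\subseteq I^E$
such that
\begin{gather}
  w(j^-)\le s\quad\text{and}\quad w(j^+)\le s+q\Delta
  \qquad\text{for all } j\in J,\label{eq:key-a}\\
  \frac{L(s+\Delta)}{|J|}\;\le\;
  \frac{\bigl(\lambda\,e^{\tau(q+rh/2)}\bigr)^{1-1/q}}{1-2\lambda^{-r}}\;n^{1/q},
  \label{eq:key-b}\\
  |J|\le 2\lambda^r e^{7g/\tau}.\label{eq:key-c}
\end{gather}
\end{lemma}

We derive the theorems from these three lemmas first.

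\begin{proof}[Proof of Theorem~\ref{thm:amortized}]
Take $E,s,\Delta,J$ from Lemma~\ref{lem:key}. Put $b:=|J|$, and index the entries
of a record by $J$. Apply Lemma~\ref{lem:store} with $d=h$, so that $B_d=I$.
Since $w_0=0$, it encodes a table $a$ linearly as a function $A$ of order at most
$s+q\Delta$ with
\[
  A(\bar z+j^-)=a(z)_j\qquad\text{for all } z\in G,\ j\in J .
\]
By \eqref{eq:key-a} and Lemma~\ref{lem:split}, we obtain a
$(b,L(s+\Delta))$-scheme. Now choose $\lambda$ close to $1$, then $r$ large, then
$\tau$ small. This makes the right-hand side of~\eqref{eq:key-b} at most
$(1+\eps)n^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Let $n=2^k$ be the least power of two with $n\ge(12K)^{2+\eps}$, and let
$G=\ZZ_2^k$, so that $g=h=k$. Use the preceding proof with $p=q=2$, $r=1$,
$\lambda=4$ and $\tau=\eps/3$. By \eqref{eq:key-b} and~\eqref{eq:key-c}, it gives
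a $(b,\ell_0)$-scheme with
\[
  \ell_0\le 4e^{1/3}e^{\eps k/12}\,b\sqrt n\le 6\,b\,n^{1/2+\eps/8},
  \qquad\quad b\le 8e^{21k/\eps}.
\]
As $\frac12-\frac\eps8\ge\frac1{2+\eps}$, we get
$bn/\ell_0\ge n^{1/(2+\eps)}/6\ge2K$. As $n\le2(12K)^3$ and $K\ge2$, we also get
$\ell_0\le bn\le K^{C/\eps}$ for a suitable absolute constant $C$.

Encode a table, which has $bn$ bits, by listing the first player's message for
every $x_2\in G$ and the second player's message for every $x_1\in G$. This makes
$m=2n\le4\cdot12^3K^{2+\eps}$ symbols. For each $z\in G$, the pairs with
$x_1+x_2=z$ partition the positions, and each of them determines $a(z)$. So this
is a matching code.

Given $\ell\ge\ell_0$, encode $\lfloor\ell/\ell_0\rfloor\ge\ell/(2\ell_0)$ tables
side by side, and pad the symbols to $\ell$ bits. Then $N\ge K\ell$. The last
sentence of the theorem is the case $\eps=1/\log_2K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
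Here one extra copy of $G$ is enough. Take
\[
  E:=1,\qquad w_0:=\log_26,\qquad w_1:=6,\qquad d:=k/4,\qquad J:=B_{0.029k}.
\]
The binary entropy function satisfies $H(0.25)>0.8112$ and $H(0.029)>0.1893$. The
sum exceeds $1$, so $|B_d|\,|J|\ge kn$ for large $k$. If the $c_j$ are chosen
independently and uniformly, a given point lies in none of the sets $c_j+B_d$
with probability at most $e^{-k}<1/n$. Hence we can fix the $c_j$ so that these
sets cover $G$.

By Lemma~\ref{lem:store}, a table $a\colon G\to\FF_2$ has a linear encoding $A$
with $A(\bar z+j^-)=a(z)$ for all $j\in J$ and $z\in c_j+B_d$. Its order is at
most $D:=(0.25\,w_0+0.029\,w_1)k$. All $j\in J$ have
$w(j^-)\le s:=0.029\,w_0k$. The referee knows $z=x_1+x_2$ and picks a $j$ with
$z\in c_j+B_d$. So Lemma~\ref{lem:split}, with $\Delta=(D-s)/2$, gives a
$(1,\ell)$-scheme with
\[
  \ell=L\Bigl(\frac{s+D}2\Bigr)\le 2^{(s+D)/2}\sum_{\mu\in I^2}2^{-w(\mu)}
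  =2^{(s+D)/2}\Bigl(\frac76\cdot\frac{65}{64}\Bigr)^k .
\]
Thus
\begin{align*}
  \frac{\log_2\ell}{k}
  &\le 0.1395\log_26+0.087+\log_2\tfrac76+\log_2\tfrac{65}{64}\\
  &<0.3607+0.087+0.2224+0.0224<0.693.\qedhere
\end{align*}
\end{proof}

Two auxiliary lemmas prepare the proof of Lemma~\ref{lem:key}. We now let
$j=(j_1,j_2,\dots)$ range over all sequences in $I$ with finitely many nonzero
terms, and we write
\[
  |j|:=\sum_{i\ge1}|j_i|,\qquad\quad \sigma(j):=\sum_{i\ge1}i\,|j_i| .
\]
For the weights $w_i=i$, we have $w(j^+)=\sigma(j)$ and $w(j^-)=\sigma(j)-|j|$.
With $\theta:=e^{-\tau}$, let
\[
  Z_i:=\sum_{u\in I}\theta^{\,i|u|},\qquad\quad
  Z(\tau):=\sum_j\theta^{\sigma(j)}=\prod_{i\ge1}Z_i .
\]
The $Z_i$ are nonincreasing in $i$. The first lemma estimates these quantities.

\begin{lemma}\label{lem:Z}
We have $Z_i\ge n\,e^{-\tau ih/2}$ and $0\le\ln Z(\tau)\le\pi^2g/(6\tau)$.
\end{lemma}

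\begin{proof}
The mean of $|u|$ over $I$ is $h/2$, so the first claim is the inequality of
arithmetic and geometric means. For the second, $1\le Z_i\le(1-\theta^i)^{-g}$,
and
\[
  -\sum_{i\ge1}\ln(1-\theta^i)=\sum_{k\ge1}\frac1{k\,(e^{\tau k}-1)}
  \le\sum_{k\ge1}\frac1{\tau k^2}=\frac{\pi^2}{6\tau}.\qedhere
\]
\end{proof}

The second lemma says that the weight gained by passing from $j^+$ to $j^-$ is
rarely much less than $(\ln Z_r)/\tau$. For small $\tau$, this is about
$(\ln n)/\tau$.

\begin{lemma}\label{lem:tail}
If $j$ is drawn with probability $\theta^{\sigma(j)}/Z(\tau)$, then
\[
  \Pr\bigl[\theta^{|j|}\ge\lambda/Z_r\bigr]\le\lambda^{-r}.
\]
\end{lemma}

\begin{proof}
The $r$th moment telescopes:
\[
  \mathbb{E}\,\theta^{\,r|j|}=\frac1{Z(\tau)}\prod_{i\ge1}Z_{i+r}
  =\frac1{Z_1Z_2\cdots Z_r}\le Z_r^{-r}.
\]
Now apply Markov's inequality.
\end{proof}

With these at hand, we find the set $J$ by averaging over the order.

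\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $Z:=Z(\tau)$ and $Z':=Z(\tau/2)$. Let $\Delta$ be the largest integer, of
either sign, with $\theta^{q\Delta}\ge\lambda/Z_r$. By maximality and
Lemma~\ref{lem:Z},
\begin{equation}\label{eq:Delta}
  \theta^{q\Delta}<e^{\tau q}\lambda/Z_r\le\lambda\,e^{\tau(q+rh/2)}/n .
\end{equation}
For integers $D\ge0$, define
\[
  J_D:=\{j:\sigma(j)\le D,\ |j|\ge q\Delta\},\qquad
  L_D:=n\cdot\#\{j:\sigma(j)\le D-(q-1)\Delta\}.
\]
If $|j|<q\Delta$, then $\theta^{|j|}\ge\lambda/Z_r$. Summing over $D$ first and
using Lemma~\ref{lem:tail}, we therefore find
\begin{equation}\label{eq:sums}
  \sum_{D\ge0}\theta^D|J_D|\ge\frac{(1-\lambda^{-r})\,Z}{1-\theta},
  \qquad\quad
  \sum_{D\ge0}\theta^DL_D\le\frac{n\,\theta^{(q-1)\Delta}\,Z}{1-\theta}.
\end{equation}

Call $D$ \emph{large} if $|J_D|>R:=2\lambda^r(Z')^2$. For every $D$ we have
$|J_D|\le Z'\theta^{-D/2}$, so every large $D$ satisfies $\theta^{D/2}<Z'/R$.
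Hence
\[
  \sum_{D\text{ large}}\theta^D|J_D|\le Z'\sum_{D\text{ large}}\theta^{D/2}
  \le\frac{(Z')^2}{R\,(1-\sqrt\theta)}\le\frac{2(Z')^2}{R\,(1-\theta)}
  \le\frac{\lambda^{-r}Z}{1-\theta}.
\]
The other values of $D$ thus contribute at least
$(1-2\lambda^{-r})Z/(1-\theta)$ to the first sum in~\eqref{eq:sums}. Comparing
with the second sum, we find a $D$ with
\begin{equation}\label{eq:good}
  1\le|J_D|\le R\qquad\text{and}\qquad
  \frac{L_D}{|J_D|}\le\frac{n\,\theta^{(q-1)\Delta}}{1-2\lambda^{-r}} .
\end{equation}

Put $E:=D+1$ and $s:=D-q\Delta$. The members of $J_D$ vanish beyond position $D$,
so we may regard $J:=J_D$ as a subset of $I^E$. Then \eqref{eq:key-a} holds by
the definition of $J_D$. Since $w_0=0$ and $s+\Delta=D-(q-1)\Delta$, we have
$L(s+\Delta)\le L_D$. So \eqref{eq:key-b} follows from \eqref{eq:good}
and~\eqref{eq:Delta}. Finally, Lemma~\ref{lem:Z} gives
$(Z')^2\le e^{2\pi^2g/(3\tau)}\le e^{7g/\tau}$, which proves~\eqref{eq:key-c}.
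\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our codes need long symbols. Theorem~\ref{thm:code} shows that any improvement
of~\eqref{eq:KT} has to use an upper bound on $\ell$. It does not rule out such
an improvement for $\ell=N^{o(1)}$, which is the range that governs the total
communication of private information retrieval. Nor does it cover a fixed power
of~$N$ exactly.

\begin{question}
Is there a constant $\alpha<1$ for which two-query locally decodable codes with
$\ell\le N^\alpha$ and $m\le(N/\ell)^{2+o(1)}$ exist?
\end{question}

For the addressing function, we have settled only the amortized problem. With
one-bit records and two players, the exponent for $\ZZ_2^k$ lies between $1/2$
and $0.693$.

\begin{question}
Does $\ZZ_2^k$ admit a two-player protocol for a single instance with messages of
$n^{1/2+o(1)}$ bits?
\end{question}

Lastly, for $q$ queries, Katz and Trevisan proved
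$m=\Omega((N/\ell)^{q/(q-1)})$. Theorem~\ref{thm:amortized} does not match this
for $q\ge3$, because each player sees $q-1$ group elements, and so the resulting
code has length $q\,n^{q-1}$.

\begin{question}
Is the exponent $q/(q-1)$ attained over large alphabets for some $q\ge3$?
\end{question}

\end{document}
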